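\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{definition}{Definition}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}

\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\Ht{\mathsf{H}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\floor}[1]{\lfloor {#1} \rfloor}

\begin{document}

\title{Bounds on the Levels of Faces in Spherical Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eckhoff, Linhart and Welzl conjectured that, among simple arrangements of $n$ hemispheres in $S^d$, the polar of the cyclic polytope has the most $i$-dimensional faces of level at most $k$ for $k\leq (n-d-2)/2$. We prove this extremal property in the convex order, for all $n$, $d$ and $i$: the cyclic arrangement maximizes the sum of any convex function of the level over the $i$-dimensional faces. The conjectured inequality itself is obtained for all $i$ if $n>(d+2)k$, and for all $i$ and $k$ if the arrangement is one step short of being neighborly. In the remaining cases we do not decide it. The proof builds up the set of sign vectors that an arrangement misses, one hyperplane at a time, from pieces with non-negative $h$-numbers.
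\end{abstract}

\maketitle

\section{Introduction}

This article is about the extension of McMullen's Upper Bound Theorem \cite{McMullen70} from polytopes to levels in arrangements. The level of a face in an arrangement of $n$ hemispheres in $S^d$ is the number of closed hemispheres that do not contain it. The faces of level $0$ form a polytope. Let $f_{i,\leq k}$ denote the number of $i$-dimensional faces of level at most $k$, and let $\C$ be the arrangement polar to the cyclic polytope. The Generalized Upper Bound Conjecture of Eckhoff \cite{Eckhoff93}, Linhart \cite{Linhart94} and Welzl \cite{Welzl01}, in the form given in \cite[Conjecture 20]{SW25b}, says that every simple arrangement $\V$ satisfies
\begin{equation}
\label{eqn:gubc}
  f_{i,\leq k}(\V)\leq f_{i,\leq k}(\C) \qquad\text{for } 0\leq i\leq d \text{ and } 0\leq k\leq \tfrac{n-d-2}{2}.
\end{equation}
Our main result is that the partial sums of these inequalities are true without exception:
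\[
  \sum_{l\leq k} f_{i,\leq l}(\V)\leq \sum_{l\leq k} f_{i,\leq l}(\C)\qquad\text{for all $n$, $d$, $i$ and $k$.}
\]
Equivalently, $\C$ maximizes the sum of every convex function of the level over the $i$-dimensional faces (Theorem~\ref{thm:convex}). It follows that the size of a part in the Radon partition of independent, identically distributed random points is dominated in the convex order by a binomial random variable (Corollary~\ref{cor:radon}). We also prove (\ref{eqn:gubc}) itself, for faces of every dimension, when $n>(d+2)k$ (Theorem~\ref{thm:small-k}) and when $\V$ is $(\floor{d/2}-1)$-neighborly (Theorem~\ref{thm:almost}). We do not prove (\ref{eqn:gubc}) in full.

The method has a parallel in the work of Breuer and Dall \cite{BreuerDall11} on flow and tension polynomials. To bound the Ehrhart polynomial of an inside-out polytope \cite{BeckZaslavsky06}, they study its complement in the ambient polytope. They assemble this complement from convex pieces by inserting the hyperplanes one after another, which gives a convex ear decomposition in the sense of Chari \cite{Chari97} and thus constraints on an $h$-vector. We also pass to a complement, namely the set of sign vectors that do \emph{not} occur in the arrangement. It is enumerated by an Ehrhart series on the cross-polytope cut by the coordinate hyperplanes, and we also assemble it hyperplane by hyperplane from convex pieces. Our pieces are orthants and not ears in Chari's sense, and the $g$-theorem is needed only for Theorem~\ref{thm:almost}.

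The conjecture was previously known in the following cases. For vertices, (\ref{eqn:gubc}) was proved for $d\leq 2$ by Peck \cite{Peck85} and by Alon and Gy\H{o}ri \cite{AlonGyori86}, and for $d=3$ by Welzl \cite{Welzl01} under the assumption that level $0$ is not empty. For halfspaces in $\RR^d$ with $d\leq 4$, Linhart \cite{Linhart94} treated vertices and Wesp \cite{Wesp01} treated faces of dimension at most $3$. Random sampling \cite{ClarksonShor89} gives (\ref{eqn:gubc}) up to a factor that depends on $d$. Wagner \cite{Wagner06} proved the case of vertices up to a factor of $2$ for halfspaces and $4$ for hemispheres. Streltsova and Wagner \cite{SW25b} settled the case $n=d+4$, which our Theorem~\ref{thm:small-k} contains. Consequences of the conjecture for crossing numbers are discussed in \cite{SW25b,HNS26}. Several of our tools come from this literature. Sorting faces by their extreme vertex underlies Mulmuley's $h$-matrix \cite{Mulmuley93}, the $g$-matrix and the change of variables in Section~\ref{sec:matrices} are due to Streltsova and Wagner \cite{SW25a,SW25b}, and the link with the $g$-theorem goes back to Welzl \cite{Welzl01}.

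Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:matrices} we reduce all statements about face numbers to statements about a single polynomial $D$. In Section~\ref{sec:ehrhart} we express $D$ in terms of the missing sign vectors. The decomposition is carried out in Section~\ref{sec:decomposition}, and the main theorem is derived in Section~\ref{sec:consequences}. Section~\ref{sec:exact} treats the cases in which we obtain (\ref{eqn:gubc}) exactly.

\section{Preliminaries from Discrete Geometry}
\label{sec:prelim}

We refer to \cite{Ziegler95} for polytopes and arrangements, and we write $[n]=\{1,\ldots,n\}$.

A \defn{simple spherical arrangement} $\V$ in $S^d$ is a list of linear forms $a_1,\ldots,a_n$ on $\RR^{d+1}$, any $d+1$ of which are linearly independent. For spherical arrangements we always assume $d\geq 1$ and $n\geq d+2$. A \defn{simple affine arrangement} $\A$ in $\RR^d$, where $d\geq0$ and $n\geq 0$, is a list of affine functions $a_1,\ldots,a_n$ such that any $d$ or fewer have linearly independent linear parts and no $d+1$ have a common zero.

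In both cases a point $u$ has a \defn{sign vector} $F\in\{-,0,+\}^n$, which records the signs of the $a_e(u)$. We write $F_-$, $F_0$ and $F_+$ for the sets of indices that carry the respective sign. A \defn{face} is a non-empty set consisting of all points with a given sign vector, and we identify it with that sign vector. A face $F$ is a relatively open cell of dimension $d-|F_0|$. Its \defn{level} is $\ell(F)=|F_-|$ and its \defn{weight} is $s^{|F_0|}y^{|F_-|}$. The \defn{face polynomial} $f_\V(s,y)$, or $f_\A(s,y)$, is the total weight of all faces. The total weight of all $3^n$ sign vectors is $(s+1+y)^n$, so
\[
  \mu_\V=(s+1+y)^n-f_\V \qquad\text{and}\qquad \mu_\A=(s+1+y)^n-f_\A
\]
enumerate the \defn{missing} sign vectors. In the affine case we let $b_\A(s,y)$ denote the total weight of the bounded faces.

For an affine arrangement $\A$ with $d\geq1$ and $n\geq 1$, the \defn{deletion} $\A'$ consists of $a_1,\ldots,a_{n-1}$. The \defn{restriction} $\A''$ consists of the same functions restricted to the hyperplane $a_n=0$. These are simple arrangements in dimensions $d$ and $d-1$, respectively.

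Let $\V$ be a spherical arrangement. For disjoint sets $J,L\subset[n]$ we put
\[
  K(J,L)=\{u\in S^d \mid a_e(u)=0 \text{ for } e\in J,\ a_e(u)>0 \text{ for } e\notin J\cup L\}.
\]
We call $\V$ \defn{$t$-neighborly} if $K(J,\emptyset)\neq\emptyset$ whenever $|J|\leq t$, and \defn{neighborly} if it is $\floor{d/2}$-neighborly. To define the \defn{cyclic arrangement} $\C$, identify $\RR^{d+1}$ with the space of polynomials $u(\tau)$ of degree at most $d$ and let $a_e(u)=u(e)$. The polynomials $\prod_{e\in J}(\tau-e)^2$ show that $\C$ is neighborly. Whenever $\V$ and $\C$ appear together they have the same $n$ and $d$.

\section{$f$-, $h$- and $g$-matrices of arrangements}
\label{sec:matrices}

For a polynomial $p(s,y)$ and an integer $d\geq 0$ we define the \defn{$h$-series}
\[
  \Ht_d[p]=\frac{(1-x)^d}{(1-y)^{d+1}}\; p\Bigl(\frac{x-y}{1-x},\,y\Bigr),
\]
which we regard as a formal power series in $x$ and $y$. At $y=0$ this is the usual passage from face numbers to $h$-numbers of a simple polytope. The substitution $s=(x-y)/(1-x)$ gives
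\[
  s+1=\frac{1-y}{1-x},\qquad s+y=\frac{x(1-y)}{1-x},\qquad \frac{s+y}{s+1}=x.
\]
Hence we have the rules
\begin{gather}
\label{eqn:shift}
  \Ht_d[(s+y)p]=x\,\Ht_{d-1}[p],\qquad \frac{\Ht_d[p]}{1-y}=\frac{\Ht_{d+1}[p]}{1-x},\\
\label{eqn:orthant}
  \Ht_d\bigl[(1-y)\,y^l(s+y)^j(s+1)^{d-j}\bigr]=x^jy^l.
\end{gather}

The linear relations between the face numbers of spherical arrangements are described by the following theorem.

\begin{thm}[Streltsova, Wagner \cite{SW25a}]
\label{thm:sw}
For any two simple arrangements $\V$ and $\W$ of $n$ hemispheres in $S^d$ there is a polynomial $g(x,y)$ such that
\[
  f_\W-f_\V=(s+1)^{d+1}\,g\Bigl(\frac{s+y}{s+1},\,y\Bigr)
\]
and $g(x,y)=-x^{d+1}g(1/x,y)=-y^{n-d-1}g(x,1/y)$.
\end{thm}

The coefficients of $g$ form the \defn{$g$-matrix} of the pair. We apply the theorem with $\W=\C$. The two symmetries force $g(1,y)=g(x,1)=0$, so
\[
  D(x,y)=\frac{g(x,y)}{(1-x)(1-y)}=\sum_{j=0}^d\ \sum_{k=0}^{n-d-2}D_{j,k}\,x^jy^k
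\]
is a polynomial, and $D_{j,k}=D_{d-j,k}$. We call $D$ the \defn{defect} of $\V$, and we put $D_{j,k}=0$ outside the displayed range. Because $1-\frac{s+y}{s+1}=\frac{1-y}{s+1}$, Theorem~\ref{thm:sw} becomes
\begin{equation}
\label{eqn:f-vs-D}
  f_\C-f_\V=(1-y)^2\sum_{j,k}D_{j,k}\,y^k(s+y)^j(s+1)^{d-j}.
\end{equation}
By (\ref{eqn:orthant}) this means
\begin{equation}
\label{eqn:D-vs-H}
  (1-y)D=\Ht_d[f_\C-f_\V]=\Ht_d[\mu_\V]-\Ht_d[\mu_\C].
\end{equation}
Dividing (\ref{eqn:f-vs-D}) by $1-y$ and extracting the coefficient of $s^{d-i}y^k$, we get
\begin{equation}
\label{eqn:sublevel}
  f_{i,\leq k}(\C)-f_{i,\leq k}(\V)=\sum_{j=0}^d\sum_{c= 0}^{i}\binom{j}{c}\binom{d-j}{i-c}\bigl(D_{j,k-c}-D_{j,k-c-1}\bigr).
\end{equation}

\section{Missing Sign Vectors as an Ehrhart Series}
\label{sec:ehrhart}

The coordinate hyperplanes cut $\RR^n$ into relatively open cones, which are the cones over the faces of the cross-polytope. Such a cone is given by the set $J$ of positive coordinates and the set $L$ of negative coordinates. We record the sum of the positive coordinates of a lattice point in the exponent of $x$, and the absolute value of the sum of its negative coordinates in the exponent of $y$. The lattice points of the cone then have the generating function $X^{|J|}Y^{|L|}$, where
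\[
  X=\frac{x}{1-x},\qquad Y=\frac{y}{1-y}.
\]
To a spherical arrangement $\V$ we attach the bigraded Ehrhart series
\[
  E_\V(x,y)=\sum_{(J,L):\ K(J,L)=\emptyset}X^{|J|}Y^{|L|}
\]
of the union of those cones for which $K(J,L)$ is empty. The proof of the next lemma is an Euler characteristic computation similar to the one used in \cite{SW25a} to relate an arrangement to its Gale dual.

\begin{lem}
\label{lem:ehrhart}
The series $\Ht_d[\mu_\V]$ and $(1-x)^d(1-y)^{n-d-1}E_\V$ agree in all terms of total degree less than $n$.
\end{lem}

\begin{proof}
Substitute $s=(x-y)/(1-x)$. Then $s/(1-y)=X-Y$ and $1/(1-y)=1+Y$, so
\[
  \frac{f_\V}{(1-y)^n}=\sum_F (X-Y)^{|F_0|}\,Y^{|F_-|}\,(1+Y)^{|F_+|}.
\]
Expand each summand as a product of $n$ factors. Let $J$ be the set of factors from which $X$ is chosen and $L$ the set of factors from which $\pm Y$ is chosen. A face $F$ contributes to the pair $(J,L)$ exactly if $J\subset F_0$ and $[n]\setminus(J\cup L)\subset F_+$, that is, exactly if $F\subset K(J,L)$. Thus
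\[
  \frac{f_\V}{(1-y)^n}=\sum_{(J,L)}X^{|J|}Y^{|L|}\sum_{F\subset K(J,L)}(-1)^{|F_0|-|J|}.
\]
Suppose that $J\cup L\neq[n]$ and $K(J,L)\neq\emptyset$. Then $K(J,L)$ is an open convex subset of an open hemisphere in a great sphere of dimension $d-|J|$. So it is an open ball of that dimension, and it is partitioned by the faces it contains. By additivity of the Euler characteristic with compact supports, the inner sum is $1$. If $K(J,L)$ is empty, the inner sum is $0$. Pairs with $J\cup L=[n]$ only affect terms of total degree at least $n$.

On the other hand,
\[
  \frac{(s+1+y)^n}{(1-y)^n}=(1+X+Y)^n=\sum_{(J,L)}X^{|J|}Y^{|L|}.
\]
So $\mu_\V/(1-y)^n$ agrees with $E_\V$ in total degree less than $n$. Multiplying by $(1-x)^d(1-y)^{n-d-1}$ gives the claim.
\end{proof}

The cyclic arrangement can now be removed from (\ref{eqn:D-vs-H}).

\begin{cor}
\label{cor:defect}
Let $j\leq d/2$ and $k\leq n-d-2$. Then $D_{j,k}-D_{j,k-1}$ is the coefficient of $x^jy^k$ in $\Ht_d[\mu_\V]$, and $D_{j,k}$ is the coefficient of $x^jy^k$ in $\Ht_{d+1}[\mu_\V]/(1-x)$. Moreover, $D=0$ if and only if $\V$ is neighborly.
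\end{cor}

\begin{proof}
We have $K(J,\emptyset)\subset K(J,L)$. So the Ehrhart series of a neighborly arrangement is divisible by $x^{\floor{d/2}+1}$. As $j+k<n$, Lemma~\ref{lem:ehrhart} shows that $\Ht_d[\mu_\C]$ has no terms in the given range. The first assertion now follows from (\ref{eqn:D-vs-H}), and the second one follows from the first by (\ref{eqn:shift}).

If $\V$ is neighborly, the same argument gives $D_{j,k}=0$ for $j\leq d/2$, and hence for all $j$ by symmetry. Otherwise let $j\leq d/2$ be the least size of a set $J$ with $K(J,\emptyset)=\emptyset$. By Lemma~\ref{lem:ehrhart}, $D_{j,0}$ is the number of such sets of size $j$, so $D\neq0$.
\end{proof}

\section{Inserting One Hyperplane at a Time}
\label{sec:decomposition}

In this section all arrangements are affine. We follow the missing sign vectors and the bounded faces as the last hyperplane is inserted. In both cases the new piece turns out to be a disjoint union of orthants.

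Let $\A$ be a simple affine arrangement in $\RR^d$ with $d\geq1$ and $n\geq d+1$, and write $a=a_n$. We record three consequences of simplicity.
\begin{enumerate}
\item \label{itm:pointed} The linear parts of the functions in $\A'$ span the dual space. So the closure of every face of $\A'$ is a polyhedron that contains no line.
\item \label{itm:generic} Every edge and every extreme recession direction of such a polyhedron is parallel to a line cut out by $d-1$ hyperplanes of $\A'$. The function $a$ is not constant on any such line, and it does not vanish at any vertex of $\A'$.
\item \label{itm:cut} A face of $\A'$ that meets the hyperplane $a=0$ is not contained in it, and so it meets both open sides. These faces correspond bijectively, with the same weights, to the faces of $\A''$.
\end{enumerate}
Let $q^+$, respectively $q^-$, be the total weight of those faces of $\A'$ on which $a$ is bounded above with positive, respectively negative, supremum.

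\begin{lem}
\label{lem:orthants}
Both $\Ht_d[(1-y)q^+]$ and $\Ht_d[(1-y)q^-]$ are polynomials with non-negative coefficients.
\end{lem}

\begin{proof}
Suppose that $a$ is bounded above on a face $F$ of $\A'$. By (\ref{itm:pointed}) and (\ref{itm:generic}), its maximum on the closure of $F$ is attained at a unique point. This point is a vertex $v$ of $\A'$, and $a(v)\neq0$. We sort the faces according to $v$.

Let $B$ be the set of the $d$ indices $e<n$ with $a_e(v)=0$. Then
\[
  a=a(v)+\sum_{e\in B}\gamma_e a_e,
\]
where every $\gamma_e$ is non-zero by (\ref{itm:generic}). The faces with $v$ in their closure are obtained from the sign vector of $v$ by choosing the signs on $B$ arbitrarily. The maximum of $a$ on the closure of such a face is attained at $v$ if and only if the sign at $e$ is $0$ or $-$ whenever $\gamma_e>0$, and $0$ or $+$ whenever $\gamma_e<0$. Let $j(v)$ be the number of positive $\gamma_e$. Then the faces sorted to $v$ have total weight
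\[
  y^{\ell(v)}(s+y)^{j(v)}(s+1)^{d-j(v)}.
\]
By (\ref{eqn:orthant}), the two series in the lemma are the sums of $x^{j(v)}y^{\ell(v)}$ over the vertices $v$ of $\A'$ with $a(v)>0$ and with $a(v)<0$, respectively.
\end{proof}

\begin{lem}
\label{lem:insertion}
With the notation above,
\begin{align}
\label{eqn:rec-missing}
  \mu_\A&=(s+y)\,\mu_{\A''}+\mu_{\A'}+(1-y)\,q^-,\\
\label{eqn:rec-bounded}
  b_\A&=(s+y)\,b_{\A''}+y\,b_{\A'}+(1-y)\,q^+.
\end{align}
\end{lem}

\begin{proof}
By (\ref{itm:cut}), a face of $\A'$ either lies in $a>0$, or lies in $a<0$, or is cut into three faces of $\A$. The insertion of $a$ multiplies its weight by $1$, by $y$ and by $s+1+y$, respectively. The faces of the third kind have total weight $f_{\A''}$. Those of the second kind have total weight $q^-$, because a finite supremum of $a$ is never $0$. Therefore
\[
  f_\A=f_{\A'}+(s+y)f_{\A''}-(1-y)q^-.
\]
Subtracting this from $(s+1+y)^n=(s+1+y)^{n-1}+(s+y)(s+1+y)^{n-1}$ gives (\ref{eqn:rec-missing}).

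For (\ref{eqn:rec-bounded}) we compare the contributions of a single face $F$ of $\A'$ to the two sides, as multiples of the weight of $F$. Let $R$ be the recession cone of the closure of $F$. If $a$ is bounded above on $F$, then by (\ref{itm:pointed}) and (\ref{itm:generic}) it decreases strictly along every non-zero direction in $R$. The analogous statement holds if $a$ is bounded below. In particular, $F$ is bounded if and only if $a$ is bounded on $F$.

Suppose that $F$ lies in $a>0$. Then it is counted by $q^+$ if and only if it is bounded. In that case it contributes $1$ on the left and $y+(1-y)$ on the right, and otherwise it contributes nothing.

Suppose that $F$ lies in $a<0$. Then it contributes $y$ to both sides if it is bounded, and nothing otherwise.

Suppose that $F$ is cut. There are four cases.
\begin{itemize}
\item If $F$ is bounded, the contributions are $s+1+y$ and $(s+y)+y+(1-y)$.
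\item If $a$ is bounded above but not below, the bounded pieces are those with $a=0$ and $a>0$. The contributions are $s+1$ and $(s+y)+(1-y)$.
\item If $a$ is bounded below but not above, the bounded pieces are those with $a=0$ and $a<0$. Both contributions are $s+y$.
\item If $a$ is unbounded in both directions, then $R$ contains a direction along which $a$ increases and one along which it decreases. As $R$ contains no line, it also contains a non-zero direction along which $a$ is constant. So all three pieces are unbounded, and both contributions are $0$.
\end{itemize}
The two sides agree in every case.
\end{proof}

\begin{thm}
\label{thm:positivity}
Let $\A$ be any simple affine arrangement of $n$ functions in $\RR^d$.
\begin{enumerate}
\item \label{itm:missing} The coefficient of $x^jy^k$ in $\Ht_d[\mu_\A]$ is non-negative whenever $j\leq d$.
\item \label{itm:bounded} The coefficient of $x^jy^k$ in $\Ht_d[b_\A]$ is non-negative whenever $k<n-d$.
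\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $n$, for all $d$ simultaneously. If $n\leq d$, then every sign vector occurs. So $\mu_\A=0$, and the range in (\ref{itm:bounded}) is empty.

If $d=0$, then there is a single face, say of level $l$. The coefficient of $x^0$ in $\Ht_0[\mu_\A]$ is found by putting $s=-y$, and it equals $(1-y^l)/(1-y)$. Also $\Ht_0[b_\A]=y^l/(1-y)$. Both series have non-negative coefficients.

Now let $d\geq1$ and $n\geq d+1$. By Lemma~\ref{lem:insertion} and (\ref{eqn:shift}),
\begin{align*}
  \Ht_d[\mu_\A]&=x\,\Ht_{d-1}[\mu_{\A''}]+\Ht_d[\mu_{\A'}]+\Ht_d[(1-y)q^-],\\
  \Ht_d[b_\A]&=x\,\Ht_{d-1}[b_{\A''}]+y\,\Ht_d[b_{\A'}]+\Ht_d[(1-y)q^+].
\end{align*}
The last term in each line is non-negative by Lemma~\ref{lem:orthants}. The induction hypothesis applies to the other terms of the first line, because $j\leq d$ implies $j-1\leq d-1$. It applies to those of the second line, because $k<n-d$ implies both $k<(n-1)-(d-1)$ and $k-1<(n-1)-d$.
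\end{proof}

\section{Enumerative Consequences}
\label{sec:consequences}

To apply Theorem~\ref{thm:positivity} on the sphere, we realize a spherical arrangement as the part at infinity of an affine arrangement of one dimension more.

\begin{lem}
\label{lem:infinity}
For every simple spherical arrangement $\V$ in $S^d$ there is a simple affine arrangement $\A$ of $n$ functions in $\RR^{d+1}$ such that $\mu_\V=\mu_\A+b_\A$.
\end{lem}

\begin{proof}
Let $\A$ consist of the functions $a_e+c_e$, with constants $c_e$ chosen such that no $d+2$ of the functions have a common zero. It suffices to show that the faces of $\V$ and the unbounded faces of $\A$ have the same sign vectors.

Let $u\in S^d$ have sign vector $F$ in $\V$. Then $|F_0|\leq d$, so there is a point $p$ with $a_e(p)+c_e=0$ for all $e\in F_0$. For all large $\tau$ the point $p+\tau u$ has sign vector $F$ in $\A$. So $F$ is an unbounded face of $\A$.

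Conversely, let $F$ be an unbounded face of $\A$, and let $u\neq0$ be a recession direction of its closure. For every $e$, the number $a_e(u)$ either is zero or has the sign prescribed by $F$. The forms that vanish at $u$ are linearly independent. So we can perturb $u$ in such a way that they, too, take the signs prescribed by $F$. Hence $F$ is a face of $\V$.
\end{proof}

\begin{thm}
\label{thm:defect}
The defect of every simple spherical arrangement has non-negative coefficients.
\end{thm}

\begin{proof}
As $D_{j,k}=D_{d-j,k}$, we may assume that $j\leq d/2$ and $k\leq n-d-2$. By Corollary~\ref{cor:defect} and Lemma~\ref{lem:infinity}, $D_{j,k}$ is the coefficient of $x^jy^k$ in
\[
  \frac{\Ht_{d+1}[\mu_\A]+\Ht_{d+1}[b_\A]}{1-x}.
\]
This is the sum over $j'\leq j$ of the coefficients of $x^{j'}y^k$ in the numerator. We have $j'\leq d+1$ and $k<n-(d+1)$, so both parts of Theorem~\ref{thm:positivity} apply to the arrangement $\A$ in $\RR^{d+1}$.
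\end{proof}

In the language of \cite{SW25b}, Theorem~\ref{thm:defect} says that all corner sums $\sum_{j'\leq j,\,k'\leq k}g_{j',k'}$ of the $g$-matrix of the pair $(\V,\C)$ are non-negative, in every rank. It makes no claim about individual entries. We now come to the main theorem.

\begin{thm}
\label{thm:convex}
Let $\V$ be a simple arrangement of $n$ hemispheres in $S^d$, and let $0\leq i\leq d$.
\begin{enumerate}
\item \label{itm:partial} For every $k\geq 0$ we have $\sum_{l\leq k}f_{i,\leq l}(\V)\leq\sum_{l\leq k}f_{i,\leq l}(\C)$.
\item \label{itm:convex} For every convex function $\varphi:\{0,1,\ldots,n\}\rightarrow\RR$ we have
\[
  \sum_{\substack{F \text{ face of } \V\\ \dim F=i}}\varphi(\ell(F))\ \leq \sum_{\substack{F \text{ face of } \C\\ \dim F=i}}\varphi(\ell(F)).
\]
\item \label{itm:equality} If $\V$ is neighborly, then equality holds throughout. If equality holds in (\ref{itm:convex}) for one $i$ and one strictly convex $\varphi$, then $\V$ is neighborly.
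\end{enumerate}
\end{thm}

\begin{proof}
Put
\[
  Q_k=\sum_{j=0}^d\sum_{c=0}^i\binom{j}{c}\binom{d-j}{i-c}D_{j,k-c}.
\]
By Theorem~\ref{thm:defect} all $Q_k$ are non-negative, and $Q_k=0$ unless $0\leq k\leq n-2$. Summing (\ref{eqn:sublevel}) shows that $Q_k$ is the difference of the two sides in (\ref{itm:partial}).

By (\ref{eqn:f-vs-D}), the coefficient of $s^{d-i}$ in $f_\C-f_\V$ is $(1-y)^2\sum_kQ_ky^k$. Applying the linear map $y^l\mapsto\varphi(l)$, we find that the difference of the two sides in (\ref{itm:convex}) is
\[
  \sum_{k=0}^{n-2}Q_k\bigl(\varphi(k)-2\varphi(k+1)+\varphi(k+2)\bigr)\ \geq\ 0.
\]

If $\varphi$ is strictly convex, this vanishes only if all $Q_k$ vanish. As $\sum_kQ_k=\binom{d}{i}D(1,1)$, that happens if and only if $D=0$. Now (\ref{itm:equality}) follows from Corollary~\ref{cor:defect}.
\end{proof}

By Gale duality, the theorem has a consequence for random vectors.

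\begin{cor}
\label{cor:radon}
Let $m\geq2$, and let $w_1,\ldots,w_m$ be independent random vectors in $\RR^{m-1}$ with a common distribution that gives measure zero to every linear hyperplane. Take their linear dependency, which is almost surely unique up to scaling, and choose its overall sign by a fair coin. Let $N$ be the number of negative coefficients. Then
\[
  \EE\,\varphi(N)\leq 2^{-m}\sum_{l=0}^m\binom{m}{l}\varphi(l)
\]
for every convex function $\varphi$. In particular, $\Pr(|N-m/2|\geq\tau)\leq2e^{-2\tau^2/m}$ for all $\tau>0$.
\end{cor}

\begin{proof}
Let $d=2t+1$, and draw $n=m+d$ independent vectors from the same distribution. Almost surely any $m-1$ of them are linearly independent. Then their linear dependencies form a space of dimension $d+1$, on which the $n$ coordinate functions form a simple spherical arrangement $\V$. The vertices of $\V$ are the dependencies supported on $m$ of the vectors, and there are two of these for each choice of $m$ vectors. So $\EE\,\varphi(N)$ is the expected value of the average of $\varphi(\ell(v))$ over the $2\binom nm$ vertices $v$ of $\V$. By Theorem~\ref{thm:convex}, it is at most the same average for $\C$.

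The vertices of $\C$ are the polynomials $\pm\prod_{e\in B}(\tau-e)$ with $|B|=d$. The set $B$ divides the other $m$ elements of $[n]$ into $2t+2$ possibly empty intervals, on which the signs alternate. So $\C$ has exactly
\[
  2\binom{t+l}{l}\binom{t+m-l}{m-l}
\]
vertices of level $l$. After division by $2\binom nm$, this tends to $2^{-m}\binom ml$ as $t\rightarrow\infty$. The tail bound follows by taking exponential functions for $\varphi$ and applying Markov's inequality, as for the binomial distribution.
\end{proof}

For vectors of the form $(1,p)$, the number $N$ is the size of a randomly chosen part of the Radon partition of $m$ points in $\RR^{m-2}$. Centrally symmetric distributions give equality, by the argument of Wendel \cite{Wendel62}. The case where $\varphi$ is the indicator function of $0$ is an inequality of Wagner and Welzl \cite{WagnerWelzl01}.

\section{The exact case}
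\label{sec:exact}

By (\ref{eqn:sublevel}), Corollary~\ref{cor:defect} and the symmetry of $D$, the inequality (\ref{eqn:gubc}) holds for a given $k\leq(n-d-2)/2$ and for all $i$ as soon as
\begin{equation}
\label{eqn:criterion}
  \text{the coefficient of $x^jy^l$ in $\Ht_d[\mu_\V]$ is non-negative for all $j\leq d/2$ and $l\leq k$.}
\end{equation}
We verify this condition in two situations.

\begin{lem}
\label{lem:hemisphere}
If $n>(d+2)k$, then the faces of $\V$ of level at most $k$ lie in a common open hemisphere.
\end{lem}

\begin{proof}
Every such face lies in the positive hull of the vertices in its closure, and these have level at most $k$. So it is enough to treat the vertices of level at most $k$.

Suppose that they do not lie in an open hemisphere. Then some of them have a linear dependency with positive coefficients. Choose a minimal such set $u_1,\ldots,u_r$. It spans a subspace of dimension $r-1$, and $2\leq r\leq d+2$. Each form $a_e$ either vanishes on this subspace or is negative at one of the $u_1,\ldots,u_r$. By simplicity, at most $d+2-r$ forms are of the first kind. At most $rk$ forms are of the second kind. So $n\leq d+2+r(k-1)$. For $k=0$ this gives $n\leq d$, and for $k\geq1$ it gives $n\leq(d+2)k$. Both are contradictions.
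\end{proof}

\begin{thm}
\label{thm:small-k}
Let $k\leq(n-d-2)/2$, and suppose that the faces of $\V$ of level at most $k$ lie in an open hemisphere. Then $f_{i,\leq k}(\V)\leq f_{i,\leq k}(\C)$ for all $i$. In particular, this holds for every simple arrangement with $n>(d+2)k$, and (\ref{eqn:gubc}) is true in full for $n\leq d+5$.
\end{thm}

\begin{proof}
The union of the faces of level at most $k$ is compact. So we can write the hemisphere as $a_0>0$, with a linear form $a_0$ in general position with respect to $a_1,\ldots,a_n$. Restricting $a_1,\ldots,a_n$ to the affine space $a_0=1$ gives a simple affine arrangement $\A$ of dimension $d$.

The arrangements $\V$ and $\A$ realize the same sign vectors of level at most $k$. So $\mu_\V-\mu_\A$ is divisible by $y^{k+1}$, and hence so is $\Ht_d[\mu_\V]-\Ht_d[\mu_\A]$. Thus (\ref{eqn:criterion}) follows from Theorem~\ref{thm:positivity}(\ref{itm:missing}).

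The case $n>(d+2)k$ follows from Lemma~\ref{lem:hemisphere}. If $n\leq d+5$, then $k\leq1$, and $k=1$ requires $n\geq d+4$. So $n>(d+2)k$ holds here as well.
\end{proof}

The second situation covers all $k$. Here the first non-zero row of the defect is a sum of $h$-vectors of polytopes, and we can use the following part of the $g$-theorem.

\begin{thm}[Stanley \cite{Stanley80}]
\label{thm:g}
The $h$-vector of a simplicial polytope of dimension $r$ satisfies $h_{l-1}\leq h_l$ for $1\leq l\leq r/2$.
\end{thm}

\begin{thm}
\label{thm:almost}
If $\V$ is $(\floor{d/2}-1)$-neighborly, then (\ref{eqn:gubc}) holds for $\V$, for all $i$ and all $k\leq(n-d-2)/2$.
\end{thm}

\begin{proof}
Let $t=\floor{d/2}$. By assumption $E_\V$ is divisible by $x^t$. By Lemma~\ref{lem:ehrhart}, the coefficients in (\ref{eqn:criterion}) vanish for $j<t$, and for $j=t$ they are the coefficients of $y^l$ in
\begin{equation}
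\label{eqn:first-row}
  (1-y)^{n-d-1}\sum_{|J|=t}\ \sum_{L:\ K(J,L)=\emptyset}Y^{|L|}.
\end{equation}
Fix $J$ with $|J|=t$. Let $U\subset\RR^{d+1}$ be the subspace of dimension $d+1-t$ on which the forms indexed by $J$ vanish. Consider the polytope
\[
  \Pi_J=\Bigl\{\lambda\in\RR_{\geq0}^{[n]\setminus J} \Bigm| \sum_e\lambda_e=1,\ \sum_e\lambda_e\,a_e|_U=0\Bigr\}.
\]
By Gordan's theorem of the alternative, $K(J,L)$ is empty if and only if some point of $\Pi_J$ has $\lambda_e=0$ for all $e\in L$. So $J$ contributes nothing to (\ref{eqn:first-row}) if $\Pi_J$ is empty.

Otherwise the equations define an affine space of dimension $(n-t)-(d+1-t)-1=n-d-2$. By simplicity, every point of $\Pi_J$ has at least $d+2-t$ non-zero coordinates, and hence at most $n-d-2$ zero coordinates. Thus $\Pi_J$ is a simple polytope of dimension $n-d-2$. The sets $L$ with $K(J,L)=\emptyset$ form the boundary complex of the simplicial polytope polar to it. If $h_J(y)$ denotes the $h$-polynomial of that polytope, the inner sum in (\ref{eqn:first-row}) is $h_J(y)/(1-y)^{n-d-2}$.

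So (\ref{eqn:first-row}) is a sum of polynomials of the form $(1-y)h_J(y)$. By Theorem~\ref{thm:g}, its coefficients are non-negative up to degree $(n-d-2)/2$. This proves (\ref{eqn:criterion}).
\end{proof}

In terms of point sets, Theorem~\ref{thm:almost} gives (\ref{eqn:gubc}) for all configurations in general position in $\RR^2$ and $\RR^3$, and for all such configurations in convex position in $\RR^4$ and $\RR^5$.

For an arbitrary arrangement, the conjecture would follow if every row of the defect were non-decreasing up to its middle, that is, if $D_{j,k-1}\leq D_{j,k}$ for $k\leq(n-d-2)/2$. For $j=0$ this is Theorem~\ref{thm:g}. For the other rows we have shown in general only that $D_{j,k}\geq0$.

\end{document}
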